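\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\qed}{\mbox{}\hspace*{\fill}\nolinebreak\mbox{$\rule{0.6em}{0.6em}$}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed\par\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:}}{\qed\par\medskip}

\begin{document}

\title{\Large Birkhoff--von Neumann Decompositions in $O(m\log^2 n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the classical problem of writing an $n\times n$ doubly stochastic
matrix with $m$ non-zero entries as a convex combination of perfect matchings.
Gonzalez and Sahni solved it in $O(m^2)$ time. The fastest known method, due to
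Goel, Kapralov and Khanna, finds the matchings one after another by random
walks and takes $O(mn\log^2 n)$ expected time.

We give a deterministic algorithm that finds all the matchings together in
$O(m\log^2 n)$ time. The decomposition is exact, its number of terms is optimal
for almost every matrix with a given support, and the number of arithmetic
operations does not depend on the entries. Since a plain list of the matchings
can have size $\Omega(mn)$, they are returned in compressed form. Any entry of
any matching can be read in $O(\log n)$ time, and any whole matching in $O(n)$
time. In the same sense we obtain near-linear time algorithms for optimal
preemptive open shop scheduling, for optimal edge coloring of bipartite
multigraphs with multiplicities given in binary, and for expressing a
fractional flow as a convex combination of its integral roundings.
\end{abstract}

\section{Introduction}

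A non-negative $n\times n$ matrix $X$ is doubly stochastic if each of its rows
and columns sums to one. Its support is a bipartite graph $G=(P,Q,E)$, with a
vertex for each row and column and an edge for each of the $m$ non-zero
entries. We identify a perfect matching of $G$ with its permutation matrix. The
theorem of Birkhoff~\cite{birkhoff} and von Neumann~\cite{vn} states that
\begin{equation}\label{eq:bvn}
X=\lambda_1M_1+\dots+\lambda_NM_N
\end{equation}
for some perfect matchings $M_i$ and positive coefficients $\lambda_i$. This is
the weighted form of K\H{o}nig's theorem that a regular bipartite graph is a
union of disjoint perfect matchings. Such decompositions turn traffic rates
into switch configurations~\cite{cch}, processing times into
schedules~\cite{gs}, and fractional assignments into lotteries~\cite{bckm}.

Birkhoff's procedure finds a perfect matching in the support, subtracts the
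largest possible multiple of it, and repeats. If $G$ has $\kappa$ connected
components, it stops after at most $m-2n+\kappa+1$ rounds~\cite{brualdi}. Almost
every matrix with support $G$ needs this many terms, and minimizing the number
of terms for a particular matrix is NP-hard~\cite{du}. Gonzalez and
Sahni~\cite{gs} obtained a running time of $O(m^2)$ by repairing the matching
with augmenting paths after each round. For integer matrices with equal line
sums and entries at most $K$, Gabow and Kariv~\cite{gk} gave an
$O(mn\log K)$ algorithm. If the line sums equal $D$, one can also apply the edge
coloring algorithm of Cole, Ost and Schirra~\cite{cos} to the corresponding
multigraph. This takes $O(nD\log D)$ time, which is not polynomial in the size
of the input.

Goel, Kapralov and Khanna~\cite{gkk} showed that random walks find a perfect
matching of a regular bipartite graph in $O(n\log n)$ expected time. They
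deduced that a round of Birkhoff's procedure can be carried out in
$O(n\log^2 n)$ expected time, and hence the whole decomposition in
$O(mn\log^2 n)$. To our knowledge this has remained the best bound for general
entries. Later progress, such as almost-linear time maximum flow~\cite{cklpps}
and fast matching in regular non-bipartite graphs~\cite{dh,dhp}, concerns the
cost of finding one matching. Any method that handles the matchings separately
spends $\Omega(n)$ time on each, and so cannot go much further.

To do better one must say how the output is represented. We ask for the list of
coefficients, together with a data structure that gives random access to the
$N\times n$ table of matchings. This is enough for a port of a switch, or a
machine in a shop, to look up what it should be doing at a given moment. The
input is the list of non-zero entries, and we assume $n\ge2$. Arithmetic
operations and comparisons have unit cost; the sizes of the numbers are bounded
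in Remark~\ref{rem:bits}.

\subsection{Our Results and Techniques}

We show that the whole decomposition can be computed in time within a factor
$O(\log^2 n)$ of that needed to read the matrix.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an $n\times n$ doubly stochastic
matrix $X$ with $m$ non-zero entries, computes a decomposition~\eqref{eq:bvn}
in $O(m\log^2 n)$ time. The matchings are linearly independent, and
$N\le m-2n+\kappa+1$. They are stored in $O(m\log n)$ space, and one can
\begin{itemize}
\item[(a)] find the edge of $M_i$ at a vertex $v$, given $i$ and $v$, in
$O(\log n)$ time;
\item[(b)] list $M_i$, given $i$, in $O(n)$ time;
\item[(c)] compute the costs of all the $M_i$ under given edge costs, or compute
$\sum_i\mu_iM_i$ for given numbers $\mu_i$, in $O(m\log n)$ time;
\item[(d)] list all the symmetric differences $M_i\triangle M_{i+1}$ in
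$O((m+Z)\log n)$ time, where $Z$ is their total size.
\end{itemize}
\end{theorem}

The algorithm is a recursion on the \emph{cycle rank} $r=m-2n+\kappa$ of the
support. We write $X$ as a sum of two matrices, each with equal line sums, whose
supports share only a forest. The two cycle ranks then add up to at most $r$.
Each part still has $2n$ vertices, but if its cycle rank is small then it
consists mostly of isolated edges and long paths. These can be compressed,
leaving a graph whose size is proportional to its cycle rank. Every level of
the recursion therefore has total size $O(m)$.

The main task is to keep the recursion shallow. Starting from $X/2$ in each
part, we can shift weight around cycles until the shared edges form a forest,
but one part may end up with nearly all of the cycle rank. To prevent this we
first find two edge-disjoint subgraphs of cycle rank $\Omega(r)$ and shift
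weight in each separately. The outcome in either subgraph can be reflected
about $X/2$. So we can use one subgraph to reduce the cycle rank of the first
part, and the other to reduce that of the second.

Several ingredients come from earlier work. Halving a regular bipartite graph
recursively is the standard approach to edge coloring~\cite{gk}, and weight is
shifted around cycles in the matching algorithms of~\cite{schrijver,cos}. The
use of dynamic trees for this goes back to Sleator and Tarjan~\cite{st}; see
also~\cite{kp}. Eliminating vertices of degree one and two between recursive
calls is familiar from Laplacian solvers~\cite{spielman}. The closest
existence result is the theorem of Dobbins~\cite{dobbins} that a point of a
$kd$-dimensional polytope is the average of $k$ points in $d$-dimensional
faces. Its proof is topological. What we add is a balanced split that can be
found in near-linear time, and the resulting representation of the
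decomposition.

Theorem~\ref{thm:main} also settles the complexity of the problem when the
output must be written in full.

\begin{corollary}\label{cor:explicit}
A Birkhoff--von Neumann decomposition can be listed, one matching after
another, in $O(mn)$ deterministic time. This is optimal for every support with
$m\ge3n$. After $O(m\log^2 n)$ preprocessing, a random perfect matching with
expectation exactly $X$ can be generated in $O(n)$ time from one uniform random
number in $[0,1)$.
\end{corollary}

A variant of the algorithm keeps all coefficients integral.

\begin{theorem}\label{thm:integer}
A non-negative integer $n\times n$ matrix with $m$ non-zero entries and equal
positive line sums can be written as a positive integer combination of at most
$3(m-2n+\kappa)+1$ perfect matchings in $O(m\log^2 n)$ deterministic time. The
space bound and parts (a)--(d) of Theorem~\ref{thm:main} continue to hold.
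\end{theorem}

In the preemptive open shop problem~\cite{gs}, job $u$ must spend a total time
$A_{uv}$ on machine $v$. At any moment a job is on at most one machine and a
machine holds at most one job. The aim is to finish as early as possible.

\begin{corollary}\label{cor:shop}
The following can be computed deterministically in $O(m\log^2 m)$ time, for
$m\ge2$.
\begin{itemize}
\item[(a)] An optimal preemptive schedule for an open shop with $m$ non-zero
processing times. The activity of a given job or machine at a given moment can
then be found in $O(\log m)$ time.
\item[(b)] A $\Delta$-edge-coloring of a bipartite multigraph of maximum degree
$\Delta$, given as $m$ edges with multiplicities. The edge of a given color at a
given vertex, if there is one, can then be found in $O(\log m)$ time.
\end{itemize}
\end{corollary}

The result extends from matchings to flows. A \emph{rounding} of a real vector
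$f$ on the arcs of a directed graph is an integer vector between
$\lfloor f\rfloor$ and $\lceil f\rceil$ with the same net outflow as $f$ at
every vertex.

\begin{corollary}\label{cor:flow}
Let $f$ be a real vector on the $m\ge2$ arcs of a loopless directed graph, with
integral net outflow at every vertex. Then $f$ can be written as a convex
combination of $O(m)$ roundings in $O(m\log^2 m)$ deterministic time. Any
coordinate of any of these roundings can be read in $O(\log m)$ time.
\end{corollary}

\subsection{Organization}

Section~\ref{sec:main} describes the algorithm and proves
Theorem~\ref{thm:main}. Section~\ref{sec:ext} treats integer matrices,
schedules and flows, proving Theorem~\ref{thm:integer} and
Corollaries~\ref{cor:shop} and~\ref{cor:flow}. Section~\ref{sec:lb} contains
the lower bound for explicit output and the proof of
Corollary~\ref{cor:explicit}.

\section{Decomposing a Doubly Stochastic Matrix}\label{sec:main}

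The algorithm alternates between two operations. Compression shrinks a graph to
a size proportional to its cycle rank, and splitting divides the cycle rank
between two subgraphs. After fixing notation we treat these in turn. We then
state the algorithm and analyze it.

Let $H$ be a bipartite multigraph. A real vector on its edges is \emph{regular
of degree $D$} if its entries sum to $D$ at every vertex of $H$. An
\emph{instance} $(H,w)$ consists of such a graph and a regular vector $w$ of
positive degree that is positive on every edge. A \emph{decomposition} of the
instance expresses $w$ as a positive combination of perfect matchings. Its
coefficients necessarily sum to the degree of $w$.

The cycle rank $r(F)$ of an edge set $F$ is the number of its edges outside a
maximal forest of $F$. We write $r(H)$ for $r(E(H))$. Cycle rank is monotone,
and since the size of a maximal forest is submodular,
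\begin{equation}\label{eq:super}
r(F_1)+r(F_2)\le r(F_1\cup F_2)+r(F_1\cap F_2).
\end{equation}
Let $L(F)$ be the linear space of regular vectors, of any degree and with
entries of any sign, that vanish outside $F$. If the edges are directed from
one side of $H$ to the other, the vectors of degree zero in $L(F)$ are the
circulations on $F$. These form a space of dimension $r(F)$. Hence
\begin{equation}\label{eq:dim}
\dim L(F)=r(F)+1\quad\mbox{whenever $L(F)$ contains a vector of non-zero degree.}
\end{equation}

\subsection{The Compressed Graph}

Let $(H,w)$ be an instance of degree $D$. If a vertex has only one edge, then
that edge has weight $D$ and forms a connected component by itself. We call
such edges \emph{forced}. Every tree has a leaf, so when $r(H)=0$ all edges are
forced and $H$ is a perfect matching.

Suppose that $r(H)\ge1$. The \emph{anchors} of $H$ are the vertices with at
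least three edges, together with one vertex from each component that is a
cycle. The edges that are not forced are partitioned into \emph{threads}. A
thread is a path $e_1,\dots,e_\ell$ between two anchors, possibly equal, with
no anchor in its interior. Its weights alternate between $w(e_1)$ and
$D-w(e_1)$. The compressed instance $(H',w')$ is obtained as follows.
\begin{enumerate}
\item Delete the forced edges and their endpoints.
\item Replace each thread $e_1,\dots,e_\ell$ by a path $f_1,\dots,f_{\ell'}$
with the same ends. Here $\ell'=\ell$ if $\ell\le3$, and otherwise
$\ell'\in\{2,3\}$ has the parity of $\ell$.
\item Set $w'(f_j)=w(e_j)$ for $j\le\ell'$.
\end{enumerate}
The graph $H'$ is bipartite and $w'$ is regular of degree $D$. Define a map
$\pi$ from the unforced edges of $H$ \emph{onto} the edges of $H'$ by
$\pi(e_\ell)=f_{\ell'}$ and, for $j<\ell$, by $\pi(e_j)=f_1$ if $j$ is odd and
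$\pi(e_j)=f_2$ if $j$ is even. Then $w(e)=w'(\pi(e))$. The \emph{lift} of a
perfect matching $M'$ of $H'$ consists of $\pi^{-1}(M')$ and the forced edges.

\begin{lemma}\label{lm:compress}
The compressed instance can be built in linear time, and it has the following
properties.
\begin{itemize}
\item[(a)] $r(H')=r(H)$, and $H'$ has at most $9r(H)$ edges.
\item[(b)] The lift of a perfect matching is a perfect matching. Lifting turns a
decomposition of $(H',w')$ into a decomposition of $(H,w)$ with the same
coefficients, and it preserves linear independence.
\item[(c)] For each vertex $v$ of $H$ that is not on a forced edge there is a
vertex $\phi(v)$ of $H'$ such that, for every perfect matching $M'$, the edge of
its lift at $v$ can be found in constant time from the edge of $M'$ at
$\phi(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
One traversal of $H$ finds the threads. Deleting isolated edges and shortening
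threads does not change the cycle rank. A component that is a cycle has one
thread and cycle rank one. Any other component with $a\ge1$ anchors and $b$
threads has $2b\ge3a$, so its cycle rank is $b-a+1>b/3$. Thus there are at most
$3r(H)$ threads, which gives (a).

A perfect matching $M'$ contains either exactly the odd-numbered or exactly the
even-numbered edges of each shortened thread. Since $\pi$ preserves the parity
of the index, the lift makes the same choice on the original thread. So it
covers each interior vertex $v$ once. For such $v$ we let $\phi(v)$ be the
interior vertex between $f_1$ and $f_2$, whose matched edge reveals the choice.
At an anchor $v$, the map $\pi$ is a bijection between the edges at $v$ in $H$
and in $H'$. So $v$ is covered once, and we set $\phi(v)=v$ and store the
inverse bijection. This proves (c) and the first claim of (b).

In a lifted decomposition, an unforced edge $e$ receives total weight
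$w'(\pi(e))=w(e)$. A forced edge receives the sum of all coefficients, which is
$D$. Finally, $\pi$ is onto, so a linear dependence among lifts is also a
dependence among the matchings of $H'$.
\end{proof}

\subsection{Splitting the Cycle Rank}

We begin with the standard cycle canceling procedure~\cite{st,kp}. Given edge
vectors $0\le y\le u$, call an edge $e$ \emph{free} if $0<y(e)<u(e)$. In the
lemmas below, $s\ge2$ is the number of edges of the graph, and there are no
isolated vertices.

\begin{lemma}\label{lm:cancel}
Let $0\le y\le u$ be vectors on the edges of a bipartite multigraph. In
$O(s\log s)$ time one can modify $y$ so that the free edges form a forest. The
modification changes only edges that were free, keeps $0\le y\le u$, and
preserves the sum of $y$ at every vertex.
\end{lemma}
\begin{proof}
Direct the edges from one side to the other and regard $y$ as a flow. Insert
the free edges one at a time into an initially empty forest. If an edge would
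close a cycle, push flow around that cycle until some edge on it stops being
free. Delete the forest edges that are no longer free, and insert the new edge
if it is still free. A push preserves the sum at each vertex.

Keep the forest in a dynamic tree structure~\cite{st}, storing with each edge
its residual capacities in both directions. The structure supports linking,
cutting, rerooting, testing connectivity, finding a minimum on a path and
adding a number along a path, each in $O(\log s)$ amortized time. Every edge is
inserted and deleted at most once, so there are $O(s)$ operations.
\end{proof}

Lemma~\ref{lm:cancel} also finds a perfect matching in an instance $(H,w)$ of
degree $D$. Apply it with $y=w$ and with $u$ equal to $D$ everywhere. No vertex
can have exactly one free edge, so the final forest is empty, and the edges of
value $D$ form a perfect matching.

The next lemma supplies the two subgraphs that will balance the split.

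\begin{lemma}\label{lm:blocks}
In a multigraph of cycle rank $r\ge2400$, one can find in linear time disjoint
edge sets $B_1,B_2$ with $r(B_1),r(B_2)\ge r/400$.
\end{lemma}
\begin{proof}
Choose one vertex in each component and identify the chosen vertices. This
does not change the cycle rank of any edge set, so we may assume that the graph
is connected. Fix a rooted spanning tree. Each of the $r$ non-tree edges places
a token at each of its two ends. Let $t=\lfloor r/8\rfloor$.

We cut the tree into parts, working from the leaves upwards. At a vertex $v$,
start a bundle consisting of $v$ alone. Add to it, one at a time, the tokens at
$v$ and the bundles passed up by the children of $v$, each with the edge joining
that child to $v$. Whenever the bundle has at least $t$ tokens, set it aside as
a part and start a new bundle at $v$. The last bundle has fewer than $t$ tokens.
Pass it to the parent, or make it a part if $v$ is the root.

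The parts are edge-disjoint subtrees. Each token belongs to exactly one part,
and that part contains its vertex. Every part has fewer than $2t$ tokens, and
all but one have at least $t$. So there are at most $2r/t+1\le18$ parts.

The \emph{type} of a non-tree edge is the set of one or two parts that hold its
tokens. There are at most $171$ types. Choose a first type that has at least
$r/171$ edges. Fewer than $4t\le r/2$ non-tree edges have a token in one of its
parts. Hence there is a second type, with no part in common with the first,
that has at least $r/342$ edges. Let $B_i$ consist of the edges of the $i$-th
type and the tree edges in its parts. These sets are disjoint. The parts of a
type form a forest with at most two components, and this forest contains both
ends of every edge of the type. Therefore $r(B_i)\ge r/342-1\ge r/400$.
\end{proof}

\begin{lemma}\label{lm:halve}
Let $H$ be a bipartite multigraph of cycle rank $r\ge2400$, and let $w\ge0$ be
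regular of degree $D$. In $O(s\log s)$ time one can find a regular vector $y$ of
degree $D/2$, with $0\le y\le w$, such that $\supp(y)\cap\supp(w-y)$ is a forest
and both $\supp(y)$ and $\supp(w-y)$ have cycle rank at most $(1-1/800)r$.
\end{lemma}
\begin{proof}
Take $B_1,B_2$ from Lemma~\ref{lm:blocks} and start with $y=w/2$. We use
Lemma~\ref{lm:cancel} with $u=w$, so that the free edges are those of
$\supp(y)\cap\supp(w-y)$.

First apply Lemma~\ref{lm:cancel} within $B_1$. The sets $\supp(y)\cap B_1$ and
$\supp(w-y)\cap B_1$ now meet in a forest. By~\eqref{eq:super}, one of them has
cycle rank at most $r(B_1)/2$. At every vertex, the sum of $y$ over the edges of
$B_1$ is still half the corresponding sum of $w$. So we may replace $y$ by $w-y$
\emph{on $B_1$ alone} without changing any vertex sum. Doing this if necessary,
we obtain
\[
r(\supp(y)\cap B_1)\le r(B_1)/2 .
\]
The edges of $B_2$ have not been touched. We treat them in the same way but make
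the opposite choice, obtaining
\[
r(\supp(w-y)\cap B_2)\le r(B_2)/2 .
\]
Inequality~\eqref{eq:super}, applied to $\supp(y)$ and $B_1$, gives
\[
r(\supp(y))\le r-r(B_1)+r(\supp(y)\cap B_1)\le r-r(B_1)/2\le(1-1/800)r .
\]
The same bound for $w-y$ follows from $B_2$. Finally, apply
Lemma~\ref{lm:cancel} to all of $H$. Only free edges change, so neither support
grows, and their intersection becomes a forest.
\end{proof}

We can now prove the main lemma. Let $\alpha=1-1/2400$.

\begin{lemma}\label{lm:split}
Let $(H,w)$ be an instance of cycle rank $r\ge1$. In $O(s\log s)$ time one can
write $w=y_1+y_2$, where $y_1,y_2$ are non-negative regular vectors of positive
degree whose supports $F_1,F_2$ satisfy
\[
r(F_1),r(F_2)\le\alpha r,\qquad L(F_1)\cap L(F_2)=\{0\},\qquad
r(F_1)+r(F_2)\le r-1 .
\]
\end{lemma}
\begin{proof}
For vectors of positive degree, the third property follows from the second:
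by~\eqref{eq:dim}, $(r(F_1)+1)+(r(F_2)+1)\le r+1$.

Suppose first that $r<2400$. We take one step of Birkhoff's procedure. Find a
perfect matching $M$, let $e$ be its lightest edge, and put $y_1=w(e)M$ and
$y_2=w-y_1$. Since $r\ge1$, we have $y_2\ne0$. The space $L(F_1)$ is spanned by
$M$, and $e\notin F_2$, so the second property holds. The third then gives
$r(F_i)\le r-1\le\alpha r$.

Now suppose that $r\ge2400$. Take $y$ from Lemma~\ref{lm:halve}, and let $T$ be
the forest $\supp(y)\cap\supp(w-y)$. A forest carries no non-zero circulation.
So either $L(T)=\{0\}$, or $L(T)$ is spanned by a unique vector $z$ of degree
one. We can decide which, and find $z$, in linear time by repeatedly removing a
leaf, since the equation at a leaf determines the value on its edge. If $z$
exists, replace $y$ by $y+\theta z$, for the largest $\theta$ that keeps
$0\le y\le w$. Neither support grows, and some edge $e$ with $z(e)\ne0$ leaves
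their intersection. In both cases the intersection now supports no non-zero
regular vector.

Put $y_1=y$ and $y_2=w-y$. Then $L(F_1)\cap L(F_2)=L(F_1\cap F_2)=\{0\}$, and
the bounds on $r(F_i)$ come from Lemma~\ref{lm:halve}. Neither vector is zero,
because the support of the other would then have cycle rank $r$.
\end{proof}

\subsection{The Algorithm}

The following procedure builds a tree whose leaves are the terms of the
decomposition. We call it on $(G,X)$. Throughout, $n$ is the order of the
original matrix.

\begin{description}
\item[Procedure] DECOMPOSE$(H,w)$.
\item[Input:] An instance $(H,w)$ of degree $D$.
\item[Output:] A rooted tree that represents a decomposition of $(H,w)$.
\item[1.] If $r(H)=0$, return a leaf holding the perfect matching $H$ and the
coefficient $D$.
\item[2.] If $r(H)\le n$, let $(H',w')$ be the compressed instance. Otherwise
let $(H',w')=(H,w)$, let $\pi$ and $\phi$ be identity maps, and treat no edge as
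forced.
\item[3.] Write $w'=y_1+y_2$ using Lemma~\ref{lm:split}. Let $H_i$ be the
spanning subgraph of $H'$ with edge set $\supp(y_i)$.
\item[4.] Return a node whose children are DECOMPOSE$(H_1,y_1)$ and
DECOMPOSE$(H_2,y_2)$. The node stores $H$, $H'$, the maps of
Lemma~\ref{lm:compress}, and the lists $\pi^{-1}(f)$ for $f\in E(H')$.
\end{description}

Each edge of $H_i$ keeps a pointer to its copy in $H'$. As long as no
compression has taken place, it also keeps its name in $G$. Number the leaves
$1,\dots,N$ from left to right, and store an array of the leaves and a parent
pointer at each node. The coefficient $\lambda_i$ is the one held by leaf $i$.
The matching $M_i$ is obtained by lifting the matching of that leaf through all
of its ancestors.

\subsection{Time Complexity}

For a node $\nu$ of the tree, write $H_\nu$ and $H'_\nu$ for its graphs and
$r_\nu$ for their cycle rank.

\medskip
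\begin{proofof}{Theorem~\ref{thm:main}}
By Lemma~\ref{lm:split}, the cycle rank of a child is at most $\alpha$ times
that of its parent. So the tree has depth $O(\log n)$.

We show by induction that each subtree represents a decomposition of its
instance into linearly independent perfect matchings. This is clear at a leaf.
At an internal node, the decompositions of $y_1$ and $y_2$ together form a
decomposition of $w'$. Their matchings lie in $L(F_1)$ and $L(F_2)$
respectively. These spaces meet only in zero, so the matchings are jointly
independent. Lemma~\ref{lm:compress}(b) completes the induction. At the root we
obtain~\eqref{eq:bvn}, with $N\le\dim L(E)=m-2n+\kappa+1$.

At every internal node, $H'_\nu$ has at most $9r_\nu$ edges. If $r_\nu\le n$,
this is Lemma~\ref{lm:compress}(a). Otherwise $H'_\nu$ is a subgraph of $G$ and
has at most $r_\nu+2n\le3r_\nu$ edges. The graphs passed to the children are
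subgraphs of $H'_\nu$. So step~3 at $\nu$, together with steps 1, 2 and~4 at its
children, takes $O(r_\nu\log n)$ time and $O(r_\nu)$ space, not counting
recursive calls. The remaining steps at the root take $O(m)$ time and space.
By Lemma~\ref{lm:split}, the cycle ranks on any one level sum to at most
$r(G)\le m$. Hence
\begin{equation}\label{eq:total}
\sum_\nu r_\nu=O(m\log n).
\end{equation}
This gives the bounds of $O(m\log^2 n)$ on time and $O(m\log n)$ on space. We
turn to the four operations.

(a) Follow the path from the root to leaf $i$, replacing $v$ by $\phi(v)$ at
each node. Stop at the leaf, or as soon as $v$ lies on a forced edge. There the
matched edge at $v$ is known. Return to the root using
Lemma~\ref{lm:compress}(c). This takes constant time per level.

(b) By Lemma~\ref{lm:compress}(c), a perfect matching can be lifted to $H_\nu$
in time proportional to the number of vertices of $H_\nu$. Let $\tau$ be the
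highest node on the path to leaf $i$ with $r_\tau\le n$. The graph $H_\tau$ is a
subgraph of $G$ whose edges have their original names, so it is enough to lift
as far as $\tau$. The last lift takes $O(n)$ time. Each earlier lift takes time
proportional to the cycle rank of the parent of the node in question. These
ranks decrease geometrically down the path, and so they sum to
$O(r_\tau)=O(n)$.

(c) To evaluate costs, pass a cost vector and an additive constant down the
tree, starting with the constant zero. At each node, give $f\in E(H')$ the total
cost of $\pi^{-1}(f)$, and add the cost of the forced edges to the constant. The
cost of $M_i$ is the constant at leaf $i$ plus the cost of the edges of that
leaf. To compute $\sum_i\mu_iM_i$, work upwards, starting with the value $\mu_i$
on each edge of leaf $i$. At an internal node, add the vectors of the children
to obtain a vector on $H'$. Give each unforced edge $e$ of $H$ the value of
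$\pi(e)$, and give each forced edge the sum of the $\mu_i$ in the subtree. Both
computations take time linear in the size of the data structure.

(d) Let $\nu$ be the lowest common ancestor of leaves $i$ and $i+1$. Lift both
matchings to $H'_\nu$ and compute their symmetric difference there. This takes
$O(r_\nu)$ time, by the geometric sum in (b) if $r_\nu\le n$, and by (b) itself
otherwise. Each internal node plays this role $O(1)$ times, so the total is
$O(m\log n)$ by~\eqref{eq:total}. Then carry the difference up to the root by
applying $\pi^{-1}$ at each level. Since $\pi$ is onto, the difference never
becomes smaller. So this takes $O(|M_i\triangle M_{i+1}|\log n)$ time.
\end{proofof}

\begin{remark}\label{rem:bits}
The algorithm is strongly polynomial. A split performs only two kinds of
division: by $2$ in Lemma~\ref{lm:halve}, and by numbers $|z(e)|$ when it
computes $\theta$. Each $|z(e)|$ is an integer at most $n$, namely the difference
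between the sizes of the two sides in one of the two trees created by deleting
$e$. So each level multiplies a common denominator of the weights by at most
$2n$. If the input has a common denominator of $b$ bits, every instance in the
tree has one of $b+O(\log^2 n)$ bits.
\end{remark}

\begin{remark}
We do not prove any bound on the number of changes $Z$ better than $O(mn)$. The
near-linear running time refers to building the data structure. Printing every
change in the sequence of matchings may take longer.
\end{remark}

\section{Integer Matrices, Schedules and Flows}\label{sec:ext}

The two divisions in Remark~\ref{rem:bits} are the only obstacles to integer
coefficients. We avoid the first by making the degree even, as in~\cite{gk}. We
omit the second, at the price of a constant factor in the number of terms.

\medskip
\begin{proofof}{Theorem~\ref{thm:integer}}
Compression preserves integrality, so only step~3 has to change. Let $(H,w)$ be
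the integral instance to be split, with degree $D$ and cycle rank $r\ge1$. Note
that $D\ge2$. If $r<2400$, the split in Lemma~\ref{lm:split} is already
integral.

Suppose that $r\ge2400$. If $D$ is odd, find a perfect matching, make it an
additional child with coefficient one, and subtract it from $w$. We now have a
non-negative integral regular vector $\bar w$ on $H$ of even positive degree.
Apply Lemma~\ref{lm:halve} to $H$ and $\bar w$; the lemma allows zero weights.
Outside a forest, every entry of the resulting vector $y$ equals $0$ or the
entry of $\bar w$. The degree of $y$ is an integer. Removing the leaves of the
forest one at a time therefore shows that $y$ is integral. We recurse on $y$ and
$\bar w-y$. The cycle ranks $r_1,r_2$ of their supports are at most $\alpha r$,
and $r_1+r_2\le r$ by~\eqref{eq:super}.

A node now has at most three children. Their cycle ranks are each at most
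$\alpha r$ and sum to at most $r$. These are the only facts about the split that
were used to bound the time, the space and the cost of operations (a)--(d).

It remains to count the leaves. Put $g(0)=1$ and $g(r)=3r-1$ for $r\ge1$. We
claim that a node of cycle rank $r$ has at most $g(r)$ leaves below it. For
$1\le r<2400$ the number is, by induction, at most $1+g(r-1)\le g(r)$. For
larger $r$ it is at most $1+g(r_1)+g(r_2)$. This is at most $3r-1$ if $r_1$ and
$r_2$ are both positive, at most $2+g(r-1)=3r-2$ if exactly one is, and equal to
$3$ if neither is.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:shop}}
Let $A$ be the matrix of processing times or multiplicities, with its zero rows
and columns removed, and let $\Delta$ be its largest line sum. We use the usual
padding
\[
Y=\begin{pmatrix}A&R\\ C&A^{\mathsf T}\end{pmatrix},
\]
where $R$ and $C$ are diagonal, $R_{uu}=\Delta-\sum_vA_{uv}$ and
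$C_{vv}=\Delta-\sum_uA_{uv}$. The matrix $Y$ is square, it has at most $4m$
non-zero entries, and all its line sums equal $\Delta$. Write
$Y=\sum_i\lambda_iM_i$, using Theorem~\ref{thm:main} on $Y/\Delta$ for (a) and
Theorem~\ref{thm:integer} for (b). Restricted to the block $A$, the $M_i$ are
matchings whose weighted sum is $A$.

Divide $[0,\Delta)$ into consecutive intervals of lengths $\lambda_i$. For (a),
run the restriction of $M_i$ during the $i$-th interval. No schedule is shorter
than $\Delta$, so this one is optimal. For (b), let each of the $\lambda_i$
integers in the $i$-th interval be a color whose class is the restriction of
$M_i$. In both cases a query is answered by a binary search for $i$, followed by
operation (a) of Theorem~\ref{thm:main}.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:flow}}
Subtract $\lfloor f\rfloor$ and discard the arcs that now have value zero. So we
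may assume that $0<f(a)<1$ for every arc $a$, and that some arc remains. Let
each arc $a$ assign weight $f(a)$ to its tail and weight $1-f(a)$ to its head.
The total weight $b_v$ assigned to a vertex $v$ is its net outflow plus its
in-degree, which is an integer.

As in the rounding of Shmoys and Tardos~\cite{shmoys}, lay the weights assigned
to $v$ end to end on $[0,b_v]$ and cut this interval into $b_v$ unit slots. Each
weight meets at most two slots. Form a matrix with a row for each arc and a
column for each slot, whose entries are the lengths of the overlaps. It is
doubly stochastic and has at most $4m$ non-zero entries. Decompose it by
Theorem~\ref{thm:main}.

Let $f_i(a)=1$ if $M_i$ matches $a$ to a slot of its tail, and $f_i(a)=0$
otherwise. Then $\sum_i\lambda_if_i=f$. Exactly $b_v$ arcs are matched to slots
of $v$, so
\[
\sum_{a\text{ leaving }v}f_i(a)+\sum_{a\text{ entering }v}(1-f_i(a))=b_v .
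\]
Thus $f_i$ has the same net outflow as $f$ at $v$, and it is a rounding. Reading
$f_i(a)$ takes one use of operation (a).
\end{proofof}

\section{An $\Omega(mn)$ Lower Bound for Explicit Output}\label{sec:lb}

The following dimension count is well known. We include it because it shows
that the number of terms in Theorem~\ref{thm:main} cannot be reduced in
general, and that a near-linear time algorithm cannot list them in full.

\begin{lemma}\label{lm:generic}
Let $G$ be the support of a doubly stochastic matrix. For almost every doubly
stochastic matrix with support $G$, every decomposition has at least
$m-2n+\kappa+1$ terms.
\end{lemma}
\begin{proof}
Let $r=m-2n+\kappa$. By~\eqref{eq:dim}, the doubly stochastic matrices with
support $G$ form a non-empty open subset of an affine space of dimension $r$.
The convex combinations of any $r$ or fewer perfect matchings lie in an affine
subspace of dimension less than $r$. There are finitely many such subspaces, so
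their union has measure zero.
\end{proof}

\begin{proofof}{Corollary~\ref{cor:explicit}}
Theorem~\ref{thm:main} gives $N\le m$ terms, and listing them by operation (b)
takes $O(m\log^2 n+Nn)=O(mn)$ time in all. If $m\ge3n$, then by
Lemma~\ref{lm:generic} almost every matrix with the given support needs more
than $m/3$ matchings, each with $n$ edges.

To sample, store the partial sums of the $\lambda_i$. Locate the random number
among them by binary search, which selects the index $i$ with probability
$\lambda_i$, and list $M_i$ by operation (b).
\end{proofof}

\end{document}
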